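\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf Periodic solutions to Klein-Gordon systems with linear couplings of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We look for time-periodic solutions of the system
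$$\left\{\begin{array}{l}
u_{tt}-u_{xx}+bu+\eps v+f(t,x,u)=0,\\
v_{tt}-v_{xx}+bv+\eps u+g(t,x,v)=0,
\end{array}\right.$$
with Dirichlet conditions on $[0,\pi]$ and superlinear $f,g$ of period $2\pi$ in $t$. For monotone $f,g$, Chen, Zhang, Chang and Zhao found a nontrivial solution when $b>0$ is nonresonant and $\eps$ is small. We remove both restrictions. For every $b\ge0$, a nontrivial bounded solution exists for all $|\eps|\le b$, under weaker hypotheses on $f,g$. It exists for all real $\eps$ outside a closed null set if $f,g$ are $C^1$ in the unknown, and for all real $\eps$ if they are analytic in the unknown or satisfy the Nehari condition. We also show that $|\eps|=b$ is the exact threshold for regularity. Below it every bounded solution is continuous, while above it we construct a continuum of discontinuous solutions. The results for $|\eps|>b$ use neither monotonicity nor symmetry.
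\end{abstract}

\section{Introduction}

This paper deals with the linearly coupled Klein-Gordon system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_{tt}-u_{xx}+bu+\eps v+f(t,x,u)=0,\\[0.5ex]
v_{tt}-v_{xx}+bv+\eps u+g(t,x,v)=0,\\[0.5ex]
u(t,0)=u(t,\pi)=v(t,0)=v(t,\pi)=0,\\[0.5ex]
u(t+2\pi,x)=u(t,x),\quad v(t+2\pi,x)=v(t,x),
\end{array}\right.
\end{equation}
for $t\in\R$ and $x\in[0,\pi]$. Here $b\ge0$ is the squared mass and $\eps\in\R$ is the coupling constant. We put $\T=\R/2\pi\mathbb Z$ and $\Omega=\T\times[0,\pi]$, and always assume $f,g\in C(\Omega\times\R,\R)$.

The operator $L=\partial_t^2-\partial_x^2$ has the spectrum $\sigma(L)=\{j^2-k^2: j\ge1,\ k\in\mathbb Z\}$, and its kernel is infinite dimensional. Since the work of Rabinowitz \cite{Ra}, Br\'ezis-Nirenberg \cite{BN} and Br\'ezis-Coron-Nirenberg \cite{BCN} on a single equation, the resulting loss of compactness has been compensated by monotonicity of the nonlinearity. Much less is known without it. Willem \cite{Wi} and Hofer \cite{Ho} solved equations with linear growth for a dense set of forcing terms. Coron \cite{Co} imposed a symmetry which removes the kernel. Berti and Biasco \cite{BB} treated classes of small forced nonlinearities. For asymptotically linear problems, including examples without continuous solutions, see Caicedo, Castro, Duque and Sanju\'an \cite{CCDS1,CCDS2}.

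The closest earlier work is that of Chen, Zhang, Chang and Zhao \cite{CZCZ}, where results on systems with at most linear growth are also reviewed. They assume that $b>0$, that $-b\notin\sigma(L)$, and that $f,g$ are nondecreasing, superlinear, of polynomial growth and satisfy the Ambrosetti-Rabinowitz condition. Their main theorem gives a nontrivial weak solution of \eqref{sys} for sufficiently small $\eps$. The proof requires
$$|\eps|<\tfrac12\dist(-b,\sigma(L)),$$
and the right hand side never exceeds $\min\{b/2,\,3/4\}$. They also show that the solution is bounded, and that it is continuous if $f,g$ are $C^1$ and strictly increasing.

To go further, write \eqref{sys} as $LU+BU+N(U)=0$, where
$$U=\begin{pmatrix}u\\ v\end{pmatrix},\qquad B=\begin{pmatrix}b&\eps\\ \eps&b\end{pmatrix},\qquad N(U)=N(t,x,U)=\begin{pmatrix}f(t,x,u)\\ g(t,x,v)\end{pmatrix}.$$
For $|\eps|>b$ the matrix $B$ has a negative eigenvalue, so $U\mapsto BU+N(U)$ is not monotone even if $f$ and $g$ are. Strong coupling thus leads to a superlinear, non-monotone problem without symmetry, which none of the results above covers. We address two questions:
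\begin{itemize}
\item existence of solutions without smallness of $\eps$ or nonresonance of $b$;
\item the change in regularity and in the size of the solution set at $|\eps|=b$.
\end{itemize}

We regard $L$ as a self-adjoint operator in $L^2(\Omega)$, with eigenfunctions $\sin(jx)e^{ikt}$. A \emph{bounded weak solution} is a function $U\in L^\infty(\Omega,\R^2)\cap D(L)$ with $LU+BU+N(U)=0$. It is in particular a weak solution in the sense of \cite{CZCZ}. It is \emph{nontrivial} if $U\ne0$. When $\eps\neq0$ and $f,g$ vanish at $\xi=0$, both components are then nonzero.

\medskip
{\bf (a) Existence of solutions}
\medskip

Let $F,G$ be the primitives of $f,g$ in $\xi$ which vanish at $\xi=0$. Each hypothesis below is written for $f$ and is {\bf imposed on both $f$ and $g$}.

\begin{itemize}
\item[(H1)] $\xi f(t,x,\xi)\ge0$. Uniformly in $(t,x)$, the quotient $f(t,x,\xi)/\xi$ tends to $0$ as $\xi\to0$ and to $+\infty$ as $|\xi|\to\infty$.
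\item[(H2)] $\frac12\xi f-F\ge c_1|f|-c_2$ for some constants $c_1,c_2>0$.
\item[(H3)] $f$ is nondecreasing in $\xi$.
\end{itemize}
For $|\eps|>b$ we use the smoothness condition (D), or one of its special cases (N), (A).
\begin{itemize}
\item[(D)] $f_\xi$ exists and is continuous on $\Omega\times\R$.
\item[(N)] (Nehari condition) (D) holds, and $\xi^2f_\xi>\xi f$ for $\xi\neq0$.
\item[(A)] (Analyticity) For some complex neighborhood $O$ of $\R$, $f$ has a continuous extension to $\Omega\times O$ which is holomorphic in $\xi$.
\end{itemize}

\begin{thm}\label{main}
Let $b\ge0$, and let $f,g$ satisfy {\rm(H1)--(H3)}. Then \eqref{sys} has a nontrivial bounded weak solution
\begin{itemize}
\item[\rm(i)] for every $\eps$ with $|\eps|\le b$;
\item[\rm(ii)] for every $\eps\in\R$ outside a closed set of measure zero, if {\rm(D)} holds;
\item[\rm(iii)] for every $\eps\in\R$, if {\rm(N)} or {\rm(A)} holds.
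\end{itemize}
\end{thm}

\begin{rmk}
Conditions (H1)--(H3) follow from (h2)--(h4) of \cite{CZCZ} and the lower bound (1.3) used there (that bound is needed to exclude $f\equiv0$). Hence part (i) alone contains \cite[Theorem 1.1]{CZCZ}. It needs no upper bound on the growth and no nonresonance. The Ambrosetti-Rabinowitz condition is replaced by the weaker (H2), a condition of the type used in \cite{BCN}.

Part (iii) applies, for all $b\ge0$ and $\eps\in\R$, to
$$f=a_1(t,x)|u|^{p-1}u,\qquad g=a_2(t,x)|v|^{q-1}v,\qquad p,q>1,$$
with arbitrary positive $a_1,a_2\in C(\Omega)$. Either power may be replaced by $\xi\log(1+\xi^2)$ or by $\xi(e^{\xi^2}-1)$. We do not treat merely continuous $f,g$ when $|\eps|>b$, and we do not know whether the exceptional set in (ii) is really needed.
\end{rmk}

Under a polynomial Lipschitz bound there are no large exceptional values. In that range we even find continuous solutions, and (H3) can be dropped.

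\begin{thm}\label{large}
Let $b\ge0$, and let $f,g$ satisfy {\rm(H1)}, {\rm(H2)} and, for some $c_3>0$, $\kappa\ge1$,
\begin{equation}\label{lip}
|f(t,x,\xi)-f(t,x,\xi')|\le c_3(1+|\xi|+|\xi'|)^\kappa|\xi-\xi'|,
\end{equation}
and likewise for $g$. Then there is $\eps_*$ such that, for every $|\eps|\ge\eps_*$, the system \eqref{sys} has a continuous weak solution $U$ with $LU\neq0$.
\end{thm}

{\bf (b) Regularity and multiplicity}

\begin{thm}\label{cont}
Assume {\rm(H3)}. If $|\eps|<b$, then every bounded weak solution of \eqref{sys} is continuous. The same holds for $|\eps|=b$ if $f,g$ are strictly increasing in $\xi$.
\end{thm}

The next theorem shows that this range is optimal. Every $U\in L^2$ can be written uniquely as $w+\varphi(t+x)-\varphi(t-x)$, with $w\perp\ker L$ and $\int_\T\varphi=0$. We call $\varphi$ the \emph{profile} of $U$, and denote Lebesgue measure by $|\cdot|$.

\begin{thm}\label{many}
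Let $b\geq0$, and let $f,g$ satisfy {\rm(H1)} and {\rm(D)}. There is an open subset $\mathcal A$ of $\{|\eps|>b\}$ of full measure, equal to $\{|\eps|>b\}$ if {\rm(N)} or {\rm(A)} holds, such that \eqref{sys} has a nontrivial bounded weak solution for each $\eps\in\mathcal A$.

Let $\eps\in\mathcal A$, and suppose that $f,g$ vanish only at $\xi=0$, or that $-b\pm\eps\notin\sigma(L)$. Then there are an arc $I\subset\T$ and $c>0$ with the following property. For every measurable $S\subset I$ with $|S|>0$ there is a bounded weak solution $U_S$ whose profile satisfies
\begin{equation}\label{gap}
|\varphi|\ge2c\ \text{ a.e. on }S,\qquad |\varphi|\le c\ \text{ a.e. on }\T\setminus S.
\end{equation}
No $U_S$ agrees a.e.\ with a continuous function. The family $\{U_S\}$ is bounded in $L^\infty$, is not relatively compact in $L^2$, and $\|U_S\|_{L^2}\to0$ as $|S|\to0$.
\end{thm}

In particular the Palais-Smale condition fails in this situation, so the compactness argument of \cite{CZCZ} cannot be extended to $|\eps|>b$.

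Let us describe the proofs. Theorem \ref{main}(i) combines classical tools: Galerkin approximation, linking, Minty's monotonicity argument, and the truncation and supremum estimates of \cite{Ra,BCN}. Theorem \ref{large} uses the same scheme. The additional point is an a priori bound $\|U\|_{L^\infty}\le C_\delta|\eps|^\delta$ for every $\delta>0$, which makes the kernel equation a contraction.

The main step is Theorem \ref{many}, whose proof is not variational. If $f,g$ are odd and independent of $(t,x)$, and $Ba+N(a)=0$, then the step function $a\,[1_S(t+x)-1_S(t-x)]$ solves \eqref{sys}. We claim no novelty for this elementary example. In general there is no explicit solution, and we proceed as follows. The kernel equation says that, for a.e.\ $s$, the vector $\varphi(s)$ is a root of an equation in $\R^2$ whose coefficients depend \emph{compactly} on $U$. For $|\eps|>b$ this equation has a small root and a root away from zero. We use the first off $S$ and the second on $S$. The second root may be degenerate, and then it need not have a continuous branch for fixed $s$. It can still be chosen continuously as an element of $L^1(S)$, by a selection theorem for decomposable sets, and this suffices for Schauder's theorem. The combination of these two tools is borrowed from the theory of differential inclusions \cite{Fr,BC}.

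Sect.~2 contains the functional setting and the kernel equation. In Sect.~3 we construct solutions for $|\eps|\le b$ and for large $|\eps|$. In Sect.~4 we treat $|\eps|>b$ and finish the proof of Theorem \ref{main}. The statements on regularity are proved in Sect.~5.

\section{The functional framework}

\subsection{Functional setting}

Function spaces consist of $\R^2$-valued functions unless the context says otherwise. We write $\|\cdot\|_r$ for the $L^r$ norm, $\lag\cdot,\cdot\rag$ for the inner product of $L^2(\Omega)$, and $\int$ for the integral over $\Omega$. Let $P$ be the orthogonal projection onto $\ker L$, let $K=L^{-1}(\Id-P)$, and define
$$(Y\varphi)(t,x)=\varphi(t+x)-\varphi(t-x),\qquad (Qh)(s)=\frac1{2\pi}\int_0^\pi\big[h(s-x,x)-h(s+x,x)\big]\dif x.$$
The operator $Q$ is bounded from $L^r(\Omega)$ to $L^r(\T)$, preserves continuity, and $Qh$ has mean zero. We use the following standard facts (see \cite{BCN} and \cite[Sect.~2]{BB}):
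\begin{gather}
P=YQ,\qquad Q(\Id-P)=0,\qquad QY\varphi=\varphi\ \text{ if }\textstyle\int_\T\varphi=0,\label{PYQ}\\
\|Kh\|_\infty\le C\|h\|_1\qquad\text{for }h\in L^2(\Omega).\label{L1}
\end{gather}
Thus the profile of $U$ is $QU$.

For an integer $q\ne0$, let $\nu(q)$ be the number of pairs $(j,k)$ with $j\geq1$ and $(j-k)(j+k)=q$. The divisor bound gives
\begin{equation}\label{div}
\nu(q)\le C_\delta|q|^\delta\qquad\text{for every }\delta>0.
\end{equation}
Hence $\sum_{j\ne|k|}(j^2-k^2)^{-2}<\infty$. By the Cauchy-Schwarz inequality, $K:L^2(\Omega)\to C(\Omega)$ is compact. By the Hausdorff-Young and H\"older inequalities,
\begin{equation}\label{L4}
\|w\|_4^2\le C\sum|j^2-k^2|\,|w_{jk}|^2\qquad\text{for } w=\sum_{j\neq|k|}w_{jk}\sin(jx)e^{ikt}.
\end{equation}

Put $A=L+B$. It commutes with $P$. Its eigenvalues $j^2-k^2+b\pm\eps$, with eigenfunctions $(1,\pm1)\sin(jx)e^{ikt}$, have no finite accumulation point. Let $\lambda_0>0$ be the least modulus of a nonzero eigenvalue. Then
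\begin{equation}\label{comp}
|j^2-k^2|\le\Big(1+\frac{b+|\eps|}{\lambda_0}\Big)|j^2-k^2+b\pm\eps|\qquad\text{whenever }j^2-k^2+b\pm\eps\ne0.
\end{equation}
When $|\eps|>b$ we write $\mu=|\eps|-b$. In that case $-\mu$ is the negative eigenvalue of $B$, and $\|B^{-1}\|=1/\mu$.

\subsection{Two abstract results}

The first is a finite dimensional case of the linking theorem \cite[Theorem 5.3]{Ra2}.

\begin{propA}
Let $E=E^+\oplus E^-$ be a finite dimensional normed space, and let $\Phi\in C^1(E,\R)$ satisfy the Palais-Smale condition. Suppose that $\Phi\le0$ on $E^+$, that $\Phi\ge d_0>0$ on a sphere of $E^-$ centered at $0$, and that $\Phi\to-\infty$ at infinity on $E^+\oplus\R e$ for some $e\in E^-\setminus\{0\}$. Then $\Phi$ has a critical value between $d_0$ and $\sup_{E^+\oplus\R e}\Phi$.
\end{propA}

Let $S$ be a finite nonatomic measure space. A subset of $L^1(S)$ is \emph{decomposable} if, together with $\alpha$ and $\alpha'$, it contains $1_{S'}\alpha+1_{S\setminus S'}\alpha'$ for every measurable $S'\subset S$. The second result is due to Bressan and Colombo \cite{BC}, and to Fryszkowski \cite{Fr} for compact domains.

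\begin{propB}
Let $D$ be a separable metric space. Let $\mathcal G$ assign to each $\eta\in D$ a nonempty closed decomposable subset of $L^1(S)$. Suppose that $\mathcal G$ is lower semicontinuous, that is, $\dist(\alpha,\mathcal G(\eta_n))\to0$ whenever $\eta_n\to\eta$ and $\alpha\in\mathcal G(\eta)$. Then there is a continuous map $\eta\mapsto\alpha_\eta$ from $D$ to $L^1(S)$ with $\alpha_\eta\in\mathcal G(\eta)$.
\end{propB}

\subsection{Basic estimates for the kernel equation}

Let $U$ be a solution, and write $U=w+Y\varphi$ with $w=(\Id-P)U$ and $\varphi=QU$. Applying $K$ and $Q$ to the system gives
\begin{equation}\label{LS}
w=-K\big(BU+N(U)\big),\qquad B\varphi+QN(U)=0.
\end{equation}
For arbitrary $w\in C(\Omega)$ and $\varphi\in L^\infty(\T)$, and for $s\in\T$, $a\in\R^2$, we define
\begin{equation}\label{eta}
\begin{split}
\eta[w,\varphi](s,a)=\frac1{2\pi}\int_0^\pi\Big[&N\big(s-x,x,\,w(s-x,x)+a-\varphi(s-2x)\big)\\
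&-N\big(s+x,x,\,w(s+x,x)+\varphi(s+2x)-a\big)\Big]\dif x.
\end{split}
\end{equation}
Then
\begin{equation}\label{QN}
QN(w+Y\varphi)(s)=\eta[w,\varphi](s,\varphi(s))\qquad\text{for a.e. }s.
\end{equation}
The function \eqref{eta} has the form $\eta(s,a)=(\eta_1(s,a_1),\eta_2(s,a_2))$, and we identify it with the pair $(\eta_1,\eta_2)$.

Given an integer $m\ge0$ and $M\ge1$, let $X=X_{m,M}$ be the space of pairs of real functions $\eta_i(s,\alpha)$ on $\T\times[-M,M]$ such that $\partial_\alpha^l\eta_i$ is continuous for $0\le l\le m$. With the norm $\sum_{i,l}\sup|\partial_\alpha^l\eta_i|$, it is a separable Banach space.

\begin{lem}\label{etalem}
Suppose that $\partial_\xi^lf$, $\partial_\xi^lg$ are continuous for $0\le l\le m$. Let $w,\tilde w\in C(\Omega)$ and $\varphi,\tilde\varphi\in L^\infty(\T)$ be bounded by $M$. Then $\eta[w,\varphi]\in X$, and
\begin{equation}\label{modulus}
\|\eta[w,\varphi]-\eta[\tilde w,\tilde\varphi]\|_X\le\int_\T\varpi\big(\|w-\tilde w\|_\infty+|\varphi(\sigma)-\tilde\varphi(\sigma)|\big)\dif\sigma,
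\end{equation}
where $\varpi$ is a bounded nondecreasing function with $\varpi(0+)=0$, depending only on $f,g,m,M$. If $w$ varies in a compact subset of $C(\Omega)$, with $\|w\|_\infty,\|\varphi\|_\infty\le M$, then $\eta[w,\varphi]$ stays in a compact subset of $X$.
\end{lem}

\begin{proof}
The substitutions $\sigma=s\mp2x$ turn \eqref{eta} into
$$\eta[w,\varphi](s,a)=\frac1{4\pi}\int_{s-2\pi}^{s+2\pi}\varsigma\,N\big(\zeta,\,w(\zeta)+\varsigma(a-\varphi(\sigma))\big)\dif\sigma,$$
where $\zeta=\big(\frac{s+\sigma}2,\frac{|s-\sigma|}2\big)$ and $\varsigma=\sgn(s-\sigma)$. We may differentiate $m$ times in $a$ under the integral. The functions $\partial_\xi^lf$, $\partial_\xi^lg$ are bounded and uniformly continuous on $\Omega\times[-3M,3M]$, which gives \eqref{modulus}.

The argument of $\varphi$ no longer involves $s$. Replacing $s$ by $s+h$ changes the interval of integration and the sign $\varsigma$ only on a set of measure at most $3|h|$, and moves $\zeta$ by at most $|h|$. Hence $\partial^l_\alpha\eta_i$ has a modulus of continuity in $(s,\alpha)$ which depends on that of $w$ but not on $\varphi$. The Arzel\`a-Ascoli theorem finishes the proof.
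\end{proof}

\section{Existence of weak solutions for $|\eps|\le b$ and for large $|\eps|$}

Throughout this section (H1) and (H2) hold.

\subsection{The truncated system}

Fix $R_0\ge\max\{1,4c_1\}$ such that $f/\xi\ge4$ and $g/\xi\ge4$ for $|\xi|\ge R_0$. For $R\ge R_0$, let $f_R=f$ when $|\xi|\le R$, and
$$f_R(t,x,\xi)=f(t,x,\pm R)\Big(\frac{2|\xi|}R-1\Big)\qquad\text{when }\pm\xi\ge R.$$
Define $g_R$ in the same way. Let $F_R,G_R$ be the primitives, and put $N_R=(f_R,g_R)$ and $W_R(U)=F_R(u)+G_R(v)$. The truncation preserves (H3), and $0\le f_R/\xi\le C_R$. Since $f_R/\xi\ge4$ for $|\xi|\ge R_0$, we have
\begin{equation}\label{lower}
|f_R|\ge4(|\xi|-R_0),\qquad \xi f_R\ge4(\xi^2-R_0^2),\qquad F_R\ge2(\xi^2-R_0^2).
\end{equation}
For $\xi>R$,
$$\partial_\xi\big(\tfrac12\xi f_R-F_R\big)=\tfrac12f(t,x,R)\ge c_1\partial_\xi f_R,$$
and the case $\xi<-R$ is symmetric. So $f_R$ satisfies (H2) with the same $c_1,c_2$. All this holds for $g_R$ as well. Under \eqref{lip}, $N_R$ is globally Lipschitz in $U$ with constant $\ell_R=2c_3(1+2R)^\kappa$.

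We treat two cases together:
\begin{itemize}
\item[(I)] $|\eps|\le b$, and (H3) holds;
\item[(II)] \eqref{lip} holds, and $\mu=|\eps|-b\ge4\ell_R$.
\end{itemize}
Let $E_n$ be the space of $\R^2$-valued combinations of $\sin(jx)e^{ikt}$ with $j,|k|\le n$. The orthogonal projection $\Pi_n$ onto $E_n$ commutes with $L$, $B$ and $P$. On $E_n$ we consider
$$\Phi(U)=-\frac12\lag AU,U\rag-\int W_R(U).$$

\begin{lem}\label{gal}
In cases {\rm(I)} and {\rm(II)}, for all large $n$ there is $U_n\in E_n$ such that
\begin{equation}\label{galeq}
AU_n+\Pi_nN_R(U_n)=0,\qquad \lag N_R(U_n),U_n\rag\ge2d_0,\qquad \|U_n\|_1+\|N_R(U_n)\|_1\le C_0.
\end{equation}
Here $d_0>0$ is independent of $n$, and $C_0$ is independent of $n$, $R$ and $\eps$.
\end{lem}

\begin{proof}
Let $E_n^-$ and $E_n^+$ be the spectral subspaces of $E_n$ on which $A<0$ and $A\ge0$. We verify the hypotheses of Proposition A. Since $W_R\ge0$, we have $\Phi\le0$ on $E_n^+$.

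\emph{Step 1. Lower bound on $E_n^-$.} We use the norm $\|U\|_A^2=-\lag AU,U\rag$ on $E_n^-$. Write $U=w+y$ with $y=PU$, so that $\|U\|_A^2=\|w\|_A^2+\|y\|_A^2$. In case (I), $y=0$, because $A=B\ge0$ on $\ker L$. In case (II), $\|y\|_A^2=\mu\|y\|_2^2\geq4\ell_R\|y\|_2^2$, and
$$W_R(w+y)\le W_R(w)+|N_R(w)||y|+\frac{\ell_R}2|y|^2\le W_R(w)+\frac{|N_R(w)|^2}{2\ell_R}+\ell_R|y|^2.$$
By (H1) and the linear growth of $N_R$, for each $\tau>0$ we have $W_R(w)+|N_R(w)|^2\le\tau|w|^2+C_\tau|w|^4$. By \eqref{L4} and \eqref{comp}, $\|w\|_2+\|w\|_4\le C\|w\|_A$. Taking $\tau$ small, we find in both cases
$$\Phi(U)\ge\tfrac14\|U\|_A^2-C\|U\|_A^4\qquad\text{on }E_n^-,$$
with $C$ independent of $n$. Hence $\Phi\ge d_0>0$ on a small sphere, with $d_0$ independent of $n$.

\emph{Step 2. Upper bound.} The numbers $-3,-5,-7,\dots$ belong to $\sigma(L)$, and $b+|\eps|\ge0$. So $A$ has an eigenvalue in $[-3,0)$, with an eigenfunction $e$ that lies in $E_n^-$ for large $n$. By \eqref{lower}, on $E_n^+\oplus\R e$,
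$$\Phi(U)\le\tfrac32\|U\|_2^2-2\|U\|_2^2+4R_0^2|\Omega|=-\tfrac12\|U\|_2^2+4R_0^2|\Omega|.$$

\emph{Step 3. Conclusion.} By (H2) and \eqref{lower},
\begin{equation}\label{PS}
\Phi(U)-\tfrac12\Phi'(U)U=\tfrac12\lag N_R(U),U\rag-\int W_R(U)\ge c\big(\|U\|_1+\|N_R(U)\|_1\big)-C,
\end{equation}
where $c,C>0$ depend only on $c_1,c_2,R_0$. As $E_n$ is finite dimensional, \eqref{PS} implies the Palais-Smale condition. Proposition A gives a critical point $U_n$ with $d_0\le\Phi(U_n)\le4R_0^2|\Omega|$. The two inequalities in \eqref{galeq} follow from \eqref{PS} and $W_R\geq0$.
\end{proof}

\begin{lem}\label{limit}
In cases {\rm(I)} and {\rm(II)} there is $U\in D(L)$ with
\begin{equation}\label{trunc}
AU+N_R(U)=0,\qquad LU\ne0,\qquad \|U\|_1+\|N_R(U)\|_1\le C_0.
\end{equation}
\end{lem}

\begin{proof}
Put $\mathcal M(V)=BV+N_R(V)$. This is a continuous map of $L^2$ into itself, and $\|\mathcal M(V)\|_2\le C\|V\|_2$. Write $U_n=w_n+y_n$ with $y_n=PU_n$. By \eqref{galeq},
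\begin{equation}\label{split}
w_n=-\Pi_nK\mathcal M(U_n),\qquad \Pi_nP\mathcal M(U_n)=0.
\end{equation}
By \eqref{L1} and \eqref{galeq}, $(w_n)$ is bounded in $L^2$. In case (I), \eqref{lower} and \eqref{split} give
$$4\|U_n\|_2^2-C\le\lag\mathcal M(U_n),U_n\rag=\lag\mathcal M(U_n),w_n\rag\le C\|U_n\|_2.$$
In case (II), $y_n=-B^{-1}\Pi_nPN_R(U_n)$, so $\|y_n\|_2\le\frac14\|U_n\|_2$. In both cases $(U_n)$ is bounded in $L^2$.

Pass to a subsequence such that $U_n\rightharpoonup U$ and $\mathcal M(U_n)$ converges weakly. Testing \eqref{galeq} with a fixed trigonometric polynomial shows that $U\in D(L)$ and $\mathcal M(U_n)\rightharpoonup-LU$. Since $K$ is compact, $w_n\to w=(\Id-P)U$ strongly.

\emph{Case} (I). The map $\mathcal M$ is monotone, and
$$\lag\mathcal M(U_n),U_n\rag=\lag\mathcal M(U_n),w_n\rag\to-\lag LU,w\rag=-\lag LU,U\rag.$$
Letting $n\to\infty$ in $\lag\mathcal M(U_n)-\mathcal M(V),U_n-V\rag\ge0$, we get $\lag LU+\mathcal M(V),U-V\rag\le0$ for all $V\in L^2$. Take $V=U-\tau\Psi$ with $\Psi\in L^2$, divide by $\tau$ and let $\tau\downarrow0$. This gives $LU+\mathcal M(U)=0$. Since $B\geq 0$, we also have $\lag\mathcal M(U_n),U_n\rag\ge2d_0$, so $LU\ne0$.

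\emph{Case} (II). The map $y\mapsto-B^{-1}PN_R(w+y)$ is a contraction of $\ker L$ with constant $\frac14$. If $y^*$ is its fixed point, then
$$\|y_n-\Pi_ny^*\|_2\le\tfrac14\|w_n-w\|_2+\tfrac14\|y_n-y^*\|_2.$$
Hence $y_n\to y^*$, and $U_n\to U$ strongly. Thus $U$ solves the equation and $\lag N_R(U),U\rag\ge2d_0$, so $U\ne0$. As $\|PU\|_2\le\frac14\|U\|_2$, we get $LU\ne0$.

In both cases $N_R(U_n)\rightharpoonup N_R(U)$, so the $L^1$ bound passes to the limit.
\end{proof}

It remains to show that $\|U\|_\infty\le R$ for a suitable $R$. We write $U=w+Y\varphi$, so that \eqref{LS} holds with $N_R$ in place of $N$.

\subsection{Proof of Theorem \ref{main}(i)}

By \eqref{L1}, \eqref{LS} and \eqref{trunc}, $\|w\|_\infty\le C_1$ with $C_1$ independent of $R$. Put $h=f_R-4\xi$, and let $\Theta_R(d)$ be the maximum of $|f_R|+|g_R|$ on $\Omega\times[-d,d]$. By \eqref{lower}, for $d\geq0$,
\begin{equation}\label{hb}
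h\ge-4R_0-\Theta_R(d)\ \text{ if }\xi\ge-d,\qquad h\le4R_0+\Theta_R(d)\ \text{ if }\xi\le d.
\end{equation}
The first component of the kernel equation reads
$$(b+4)\varphi_1(s)+\eps\varphi_2(s)+Qh(u)(s)=0\qquad\text{for a.e. }s.$$
Consider such an $s$ with $\varphi_1(s)=\max_i|\varphi_i(s)|$. The cases where this maximum equals $-\varphi_1(s)$ or $\pm\varphi_2(s)$ are symmetric. Since $|\eps|\le b$, we have $b\varphi_1(s)+\eps\varphi_2(s)\ge0$. Set
$$d(\sigma)=C_1+\big(\varphi_1(\sigma)-\varphi_1(s)\big)^+.$$
Then $u(s-x,x)\ge-d(s-2x)$ and $u(s+x,x)\le d(s+2x)$. Hence \eqref{hb} yields
\begin{equation}\label{sup}
4\max_i|\varphi_i(s)|\le4R_0+\frac1{2\pi}\int_\T\Theta_R(d(\sigma))\dif\sigma.
\end{equation}

We use \eqref{sup} twice. First, $\Theta_R(d)\le2C_Rd$ and $d(\sigma)\le C_1+|\varphi(\sigma)|$, which is integrable. So $M_*=\max_i\|\varphi_i\|_\infty$ is finite. Second, choose $s$ with $\max_i|\varphi_i(s)|>M_*-1$. Then $d\le C_1+1$ a.e., and
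$$M_*\le1+R_0+\tfrac14\Theta_R(C_1+1).$$
The right hand side does not depend on $R$ once $R\ge C_1+1$. Therefore $\|U\|_\infty\le R$ for large $R$, and $U$ is a bounded weak solution of \eqref{sys} with $LU\ne0$. \hfill$\Box$

\subsection{Existence in Theorem \ref{large}}\label{sslarge}

\begin{lem}\label{unif}
Let $0<\delta<1$. In case {\rm(II)}, if $|\eps|\ge2b+2$, the solution of Lemma \ref{limit} satisfies $\|U\|_\infty\le C_\delta|\eps|^\delta$, with $C_\delta$ independent of $R$ and $\eps$.
\end{lem}

\begin{proof}
Constants in this proof are independent of $R$ and $\eps$. We have $w=-KN_R(U)-KBU$, and $\|KN_R(U)\|_\infty\le C$ by \eqref{L1} and \eqref{trunc}.

To estimate $KBU$, fix a sign and put $\beta=b\pm\eps$, $z=u\pm v$. Then $2\le|\beta|\le2|\eps|$. By \eqref{trunc}, both $z$ and $(L+\beta)z$ have $L^1$ norm at most $2C_0$. So the Fourier coefficients of $z$ satisfy $|z_{jk}|\le C/(1+|j^2-k^2+\beta|)$, and
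$$\|\beta Kz\|_\infty\le C\sum_{q\ne0}\frac{\nu(q)\,|\beta|}{|q|\,(1+|q+\beta|)}.$$
For $|q|\le2|\beta|$ we use $|\beta|\le|q|+|q+\beta|$, and for $|q|>2|\beta|$ we use $|q+\beta|\ge|q|/2$. By \eqref{div}, the sum is at most
$$C_\delta|\beta|^{\delta/2}\sum_{0<|q|\le2|\beta|}\Big(\frac1{|q|}+\frac1{1+|q+\beta|}\Big)+C_\delta|\beta|\sum_{|q|>2|\beta|}|q|^{\delta/2-2}\le C_\delta|\beta|^\delta.$$
Using both signs, we obtain $\|w\|_\infty\le C_\delta|\eps|^\delta$.

Finally $\varphi=-B^{-1}QN_R(U)$ and $|N_R(U)|\le\frac\mu4|U|$, so
$$|\varphi(s)|\le\frac14\Big(\|w\|_\infty+|\varphi(s)|+\frac1{2\pi}\int_\T|\varphi|\Big)\qquad\text{for a.e. }s.$$
Integration gives $\frac1{2\pi}\int_\T|\varphi|\le\frac12\|w\|_\infty$, and then $\|\varphi\|_\infty\le\frac12\|w\|_\infty$. Thus $\|U\|_\infty\le2\|w\|_\infty$.
\end{proof}

Now take $R=|\eps|^{1/(2\kappa)}$ and $\delta=1/(4\kappa)$. Then $\ell_R=O(|\eps|^{1/2})$. For all large $|\eps|$ we therefore have $R\geq R_0$, case (II) holds, and $\|U\|_\infty\le C_\delta R^{1/2}\le R$. So $U$ solves \eqref{sys} and $LU\ne0$. Its continuity is shown in Sect.~5.

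\section{Existence of weak solutions for $|\eps|>b$}

In this section we assume only (H1), (D) and $\mu=|\eps|-b>0$.

\subsection{Nonzero roots of the kernel equation}

Because the coupling is linear, one unknown can be eliminated. For a pair $\eta=(\eta_1,\eta_2)$ put
$$\gamma_\eta(s,\alpha)=-\frac{b\alpha+\eta_1(s,\alpha)}\eps,\qquad \chi_\eta(s,\alpha)=\eps\alpha+b\gamma_\eta(s,\alpha)+\eta_2\big(s,\gamma_\eta(s,\alpha)\big).$$
Then
\begin{equation}\label{elim}
Ba+\eta(s,a)=0\quad\Longleftrightarrow\quad\chi_\eta(s,a_1)=0\ \text{ and }\ a_2=\gamma_\eta(s,a_1).
\end{equation}
Let $\eta^0=\eta[0,0]$. Explicitly,
$$\eta^0_1(s,\alpha)=\frac1{2\pi}\int_0^\pi\big[f(s-x,x,\alpha)-f(s+x,x,-\alpha)\big]\dif x,$$
and $\eta_2^0$ is given by the same formula with $g$.

\begin{defn}
The number $\eps$ is \emph{admissible of order} $m$, where $m$ is odd, if $\partial_\xi^lf$, $\partial^l_\xi g$ are continuous for $l\le m$ and $\chi_{\eta^0}(0,\cdot)$ has a zero of exact order $m$ at some $\alpha_0\ne0$. It is \emph{admissible} if this holds for some odd $m$.
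\end{defn}

\begin{lem}\label{adm}
The values of $\eps$ which are admissible of order one form an open set of full measure in $\{|\eps|>b\}$. Under {\rm(N)} or {\rm(A)}, every $\eps$ with $|\eps|>b$ is admissible.
\end{lem}

\begin{proof}
Write $\phi_i(\alpha)=b\alpha+\eta_i^0(0,\alpha)$, $\chi=\chi_{\eta^0}(0,\cdot)$ and $\gamma=\gamma_{\eta^0}(0,\cdot)$. By (H1), the function $\psi_i(\alpha)=\phi_i(\alpha)/\alpha$, with $\psi_i(0)=b$, is continuous and nonnegative, and tends to $+\infty$ as $|\alpha|\to\infty$.

\emph{Step 1. Almost every $\eps$.} On $\R^2\times\{|\eps|>b\}$ consider the $C^1$ map
$$\mathcal F(a,\eps)=\big(\phi_1(a_1)+\eps a_2,\ \phi_2(a_2)+\eps a_1\big).$$
At a zero of $\mathcal F$ we have $\eps\chi'(a_1)=\eps^2-\phi_1'(a_1)\phi_2'(a_2)=-\det\partial_a\mathcal F$. So $\eps$ is admissible of order one exactly when $\mathcal F(\cdot,\eps)$ has a nondegenerate zero with $a_1\neq0$. By the implicit function theorem this is an open condition.

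The zeros of $\mathcal F$ at which its full differential has rank two form a one dimensional $C^1$ manifold $\Sigma$. The critical points of the function $(a,\eps)\mapsto\eps$ on $\Sigma$ are those where $\det\partial_a\mathcal F=0$. By Sard's theorem, which holds for $C^1$ functions of one variable, the critical values form a null set. It therefore suffices to find, for every $|\eps|>b$, a point $(a,\eps)\in\Sigma$ with $a_1\ne0$.

The map $\mathcal F(\cdot,\eps)$ is the gradient of the coercive function
$$V(a)=\int_0^{a_1}\phi_1+\int_0^{a_2}\phi_2+\eps a_1a_2.$$
On the boundary of the quadrant $\{a_1\ge0,\ \eps a_2\le0\}$ we have $V\ge0$, while $V(\tau,-\tau\sgn\eps)=-\mu\tau^2+o(\tau^2)$. Hence the minimum of $V$ over the quadrant is attained at an interior point $a$. There $\mathcal F=0$, $a_1>0>\eps a_2$ and $\phi_1'(a_1)\ge0$. Consequently
$$\det(\partial_{a_1}\mathcal F,\partial_\eps\mathcal F)=a_1\phi_1'(a_1)-\eps a_2>0,$$
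and $(a,\eps)\in\Sigma$.

\emph{Step 2. Every $\eps$.} For $\alpha>0$ we have $\gamma(\alpha)=-\alpha\psi_1(\alpha)/\eps$ and
\begin{equation}\label{ratio}
\frac{\eps\chi(\alpha)}\alpha=\eps^2-\psi_1(\alpha)\,\psi_2(\gamma(\alpha)).
\end{equation}
This tends to $\eps^2-b^2>0$ as $\alpha\downarrow0$, and to $-\infty$ as $\alpha\to\infty$. Under (A), $\chi$ is real analytic, so it has a positive zero of odd order. Under (N), $\alpha\psi_i'(\alpha)>0$ for $\alpha\ne0$. Then $\psi_1(\alpha)$, $|\gamma(\alpha)|$ and $\psi_2(\gamma(\alpha))$ are positive and have positive derivatives for $\alpha>0$. So \eqref{ratio} has a negative derivative, and its zero is simple.
\end{proof}

\subsection{A continuous choice of roots}

Fix an admissible $\eps$, with its $m$ and $\alpha_0$. Since $B$ is invertible, $\ker A$ is a finite dimensional space of trigonometric polynomials, possibly $\{0\}$, and it is orthogonal to $\ker L$. Let $\Pi$ be the orthogonal projection onto $\ker A$, and let $K_A=A^{-1}(\Id-P-\Pi)$, with values in $(\ker L\oplus\ker A)^\perp$. By \eqref{comp}, $K_A$ is $K$ composed with a bounded operator on $L^2$. Hence $K_A:L^2(\Omega)\to C(\Omega)$ is compact. We now fix several constants in turn.

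First choose a closed interval $J$ centered at $\alpha_0$, of length at most $|\alpha_0|$, and a closed arc $I\ne\T$ centered at $0$, such that the following holds for $\eta=\eta^0$:
\begin{equation}\label{order}
\begin{gathered}
\partial_\alpha^m\chi_\eta\ne0\ \text{ on }I\times J,\\
\chi_\eta(s,\cdot)\ \text{ has strictly opposite signs at the ends of }J,\ \text{ for all }s\in I.
\end{gathered}
\end{equation}
This is possible because $m$ is odd. Let $M=1+\max_{I\times J}(|\alpha|+|\gamma_{\eta^0}|)$ and $X=X_{m,M}$. By the chain rule and uniform continuity, there is $\delta\in(0,\mu/4]$ such that every $\eta$ with $\|\eta-\eta^0\|_X\le\delta$ satisfies $|\alpha|+|\gamma_\eta|<M$ on $I\times J$, as well as \eqref{order}.

Next put
$$\theta=\min\Big\{\frac\mu8,\ \frac{\lambda_0}2,\ \frac1{8|\Omega|^{1/2}\|K_A\|_{L^2\to C}}\Big\},\qquad c=\frac{|\alpha_0|}4.$$
Since $f_\xi$ and $g_\xi$ vanish at $\xi=0$, we can choose $0<\rho\le\min\{\frac12,c\}$ such that
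\begin{equation}\label{rho}
2\pi\varpi(3\rho)\le\delta/2,\qquad |f_\xi|,\,|g_\xi|\le\theta\ \text{ for }|\xi|\le4\rho,
\end{equation}
with $\varpi$ from Lemma \ref{etalem}. Finally, define the closed convex set
$$D=\big\{\eta\in X:\ \|\eta-\eta^0\|_X\le\delta,\ \ |\eta(s,0)|\le\mu\rho/2\ \text{ for all }s\in\T\big\}.$$
It contains $\eta^0$. None of these objects depends on the set $S$ below.

\begin{lem}\label{sel}
Let $S\subset I$ be measurable with $|S|>0$. There is a continuous map $\eta\mapsto\varphi_\eta$ from $D$ to $L^1(\T)$ such that, almost everywhere,
\begin{equation}\label{selprop}
B\varphi_\eta(s)+\eta(s,\varphi_\eta(s))=0,\qquad 2c\le|\varphi_\eta|\le M\ \text{ on }S,\qquad|\varphi_\eta|\le\rho\ \text{ on }\T\setminus S.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. The small root.} For $\eta\in D$, the map $a\mapsto-B^{-1}\eta(s,a)$ has Lipschitz constant at most $(\theta+\delta)/\mu\le\frac12$ on the disc $|a|\le\rho$. Its value at $0$ has modulus at most $\rho/2$. So it maps the disc into itself and has a unique fixed point there, which depends continuously on $(\eta,s)$. For $s\notin S$ we let $\varphi_\eta(s)$ be this point.

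\emph{Step 2. The root away from zero.} Let $\eta\in D$ and $s\in I$. By \eqref{order} and Rolle's theorem, $\chi_\eta(s,\cdot)$ has at most $m$ zeros in $J$, all interior. Let $Z_\eta(s)$ be the set of those zeros at which it changes sign. It is finite, and nonempty by \eqref{order}.

Suppose that $\alpha\in Z_\eta(s)$ and $(\eta_n,s_n)\to(\eta,s)$ in $D\times I$. For small $\tau>0$, the values $\chi_\eta(s,\alpha\pm\tau)$ have strictly opposite signs. The same is true of $\chi_{\eta_n}(s_n,\alpha\pm\tau)$ for large $n$. Since $\chi_{\eta_n}(s_n,\cdot)$ has finitely many zeros, it changes sign at some point of $(\alpha-\tau,\alpha+\tau)$. We conclude that
\begin{equation}\label{lsc}
\dist\big(\alpha,Z_{\eta_n}(s_n)\big)\to0.
\end{equation}
In particular, for fixed $\eta$, the function $(s,\alpha)\mapsto\dist(\alpha,Z_\eta(s))$ is upper semicontinuous on $I\times\R$, hence Borel.

Given a measurable $\alpha:S\to J$, put $d(s)=\dist(\alpha(s),Z_\eta(s))$. Let $\alpha^\eta(s)=\alpha(s)+d(s)$ if this number belongs to $Z_\eta(s)$, and $\alpha^\eta(s)=\alpha(s)-d(s)$ otherwise. Then $\alpha^\eta$ is measurable, and $\alpha^\eta(s)$ is a point of $Z_\eta(s)$ nearest to $\alpha(s)$. Hence the set
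$$\mathcal G(\eta)=\{\alpha\in L^1(S,\R):\ \alpha(s)\in Z_\eta(s)\text{ for a.e. }s\}$$
is nonempty. It is clearly decomposable, and it is closed because each $Z_\eta(s)$ is finite. If $\alpha\in\mathcal G(\eta)$ and $\eta_n\to\eta$, then $\alpha^{\eta_n}\to\alpha$ a.e.\ by \eqref{lsc}, and in $L^1$ by dominated convergence. So $\mathcal G$ is lower semicontinuous.

Proposition B provides a continuous selection $\eta\mapsto\alpha_\eta$. For $s\in S$ we put
$$\varphi_\eta(s)=\big(\alpha_\eta(s),\ \gamma_\eta(s,\alpha_\eta(s))\big).$$
The function $\gamma_\eta(s,\alpha)$ is Lipschitz in $(\eta,\alpha)\in D\times J$, uniformly in $s$, so $\eta\mapsto\varphi_\eta$ is continuous into $L^1$. The properties \eqref{selprop} follow from \eqref{elim} and the choice of $J$ and $M$.
\end{proof}

\subsection{The fixed point argument}

\begin{prop}\label{fix}
Let $\eps$ be admissible, and suppose that
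\begin{equation}\label{star}
N(z)\not\equiv0\qquad\text{for every }z\in\ker A\setminus\{0\}.
\end{equation}
Then, for every measurable $S\subset I$ of sufficiently small positive measure, \eqref{sys} has a weak solution $U_S$ with $\|U_S\|_\infty\le3M$ whose profile satisfies \eqref{gap}. Moreover, $\|U_S\|_2\to0$ as $|S|\to0$.
\end{prop}

\begin{proof}
Constants $C$ are independent of $S$ and of the selection made in Lemma \ref{sel}. Choose $\rho_1>0$ such that $\|z\|_\infty\le\rho$ for all $z\in\ker A$ with $\|z\|_2\le\rho_1$. Let $r(z)=z/\max\{1,\|z\|_2/\rho_1\}$, and consider the closed convex set
$$\mathcal C=\{z\in\ker A:\|z\|_2\le\rho_1\}\times\{\omega\in C(\Omega):\|\omega\|_\infty\le\rho\}\times D.$$
For $(z,\omega,\eta)\in\mathcal C$ put $U=z+\omega+Y\varphi_\eta$, and define $T(z,\omega,\eta)=(z',\omega',\eta')$ by
$$z'=r\big(z-\Pi N(U)\big),\qquad\omega'=-K_AN(U),\qquad\eta'=\eta[z'+\omega',\varphi_\eta].$$

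\emph{Step 1. $T$ maps $\mathcal C$ into itself when $|S|$ is small.} Let
$$\Omega_S=\{(t,x)\in\Omega:\ t+x\in S\ \text{ or }\ t-x\in S\},\qquad\text{so that }|\Omega_S|\le2\pi|S|.$$
We have $|U|\le3M$ on $\Omega$, and $|U|\le4\rho$ off $\Omega_S$. By \eqref{rho}, $|N(U)|\le4\theta\rho$ off $\Omega_S$. Therefore
$$\|\omega'\|_\infty\le\|K_A\|\big(4\theta\rho|\Omega|^{1/2}+C|S|^{1/2}\big)\le\frac\rho2+C|S|^{1/2}\le\rho$$
for small $|S|$. Then $\|z'+\omega'\|_\infty\le2\rho\le M$. Splitting the integrals in \eqref{modulus} and \eqref{eta} according to whether the argument of $\varphi_\eta$ lies in $S$, we get
$$\|\eta'-\eta^0\|_X\le2\pi\varpi(3\rho)+C|S|\le\frac\delta2+C|S|,\qquad|\eta'(s,0)|\le3\theta\rho+C|S|\le\frac{3\mu\rho}8+C|S|.$$
So $\eta'\in D$ for small $|S|$.

\emph{Step 2. $T$ has a fixed point.} The functions $\varphi_\eta$ are uniformly bounded and depend continuously on $\eta$ in $L^1$. Hence $U$ and $N(U)$ depend continuously on $(z,\omega,\eta)$ in $L^2$. Together with \eqref{modulus}, this shows that $T$ is continuous. Since $\dim\ker A<\infty$ and $K_A$ is compact, $z'$ and $\omega'$ stay in compact subsets of $C(\Omega)$. By Lemma \ref{etalem}, $\eta'$ stays in a compact subset of $X$. Schauder's theorem gives a fixed point $(z,\omega,\eta)$.

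Write $\varphi=\varphi_\eta$. As $\eta=\eta[z+\omega,\varphi]$, it follows from \eqref{QN} and \eqref{selprop} that $B\varphi+QN(U)=0$. Taking the mean shows that $\int_\T\varphi=0$, so $\varphi$ is the profile of $U$, and \eqref{gap} holds. By \eqref{PYQ}, $AY\varphi=YB\varphi=-PN(U)$. Also $Az=0$ and $A\omega=-(\Id-P-\Pi)N(U)$. Adding these identities, and using $z=z'$, we obtain
\begin{equation}\label{almost}
AU=-(\Id-\Pi)N(U),\qquad\Pi N(U)=-\lambda z,
\end{equation}
where $\lambda\ge0$, and $\lambda=0$ if $\|z\|_2<\rho_1$.

\emph{Step 3. The multiplier $\lambda$ vanishes.} Since $\Pi U=z$, \eqref{almost} gives
$$\|U-z\|_2\le\lambda_0^{-1}\|N(U)\|_2,\qquad\lag N(U),z\rag=-\lambda\|z\|_2^2\le0.$$
Hence $\lag N(U),U\rag\le\lambda_0^{-1}\|N(U)\|_2^2$. On the other hand, $N(U)\cdot U\ge0$ everywhere by (H1). Off $\Omega_S$, (H1) and \eqref{rho} give $f(u)^2\le\theta uf(u)$ and $g(v)^2\le\theta vg(v)$, so there $N(U)\cdot U\ge2\lambda_0^{-1}|N(U)|^2$. It follows that $2\int_{\Omega\setminus\Omega_S}|N(U)|^2\le\|N(U)\|_2^2$, that is,
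$$\|N(U)\|_2^2\le2\int_{\Omega_S}|N(U)|^2\le C|S|.$$
As $N$ is Lipschitz in $U$ on bounded sets, we conclude that
$$\|U-z\|_2+\|N(z)\|_2\le C|S|^{1/2}.$$
By \eqref{star} and compactness, for each $\tau\in(0,\rho_1]$ the quantity $\|N(z)\|_2$ has a positive lower bound on $\{z\in\ker A:\tau\le\|z\|_2\le\rho_1\}$. Therefore $\|z\|_2\to0$ and $\|U\|_2\to0$ as $|S|\to0$. In particular $\lambda=0$ for small $|S|$, and by \eqref{almost}, $U_S=U$ solves \eqref{sys}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii), (iii)}\label{ssmain}

Let $\mathcal A=\{|\eps|>b\}$ if (N) or (A) holds. Otherwise let $\mathcal A$ be the set of values admissible of order one. By Lemma \ref{adm}, $\mathcal A$ is open, has full measure in $\{|\eps|>b\}$, and consists of admissible values.

Let $\eps\in\mathcal A$. If \eqref{star} holds, Proposition \ref{fix} gives a bounded weak solution, which is nontrivial by \eqref{gap}. If \eqref{star} fails, there is a trigonometric polynomial $z\ne0$ with $Az=0=N(z)$, and $z$ itself is a nontrivial solution.

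Together with part (i), this gives a solution for all $\eps\in[-b,b]\cup\mathcal A$. This set is $\R$ under (N) or (A). In any case it contains $(-b,b)\cup\mathcal A$, whose complement is a closed null set. The proof of Theorem \ref{main} is complete. \hfill$\Box$

\section{Regularity of the solutions}

\subsection{A criterion for continuity}

The following lemma uses only the continuity of $f$ and $g$. It takes the place of the difference estimates in \cite{BN} and \cite[Sect.~6]{CZCZ}.

\begin{lem}\label{crit}
Let $U=w+Y\varphi$ be a bounded weak solution with profile $\varphi$. If the map $a\mapsto Ba+\eta[w,\varphi](s,a)$ is injective for every $s\in\T$, then $U$ agrees a.e.\ with a continuous function.
\end{lem}

\begin{proof}
By \eqref{LS}, $w$ is continuous, and $\varphi=QU$ is bounded. By Lemma \ref{etalem} with $m=0$, the function $\eta=\eta[w,\varphi]$ is continuous. So the set
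$$\Gamma=\{(s,a)\in\T\times\R^2:\ |a|\le\|\varphi\|_\infty,\ Ba+\eta(s,a)=0\}$$
is compact. By \eqref{LS} and \eqref{QN}, it contains $(s,\varphi(s))$ for a.e.\ $s$. Its projection to $\T$ is thus closed and of full measure, hence equal to $\T$. The projection is injective by assumption. Therefore $\Gamma$ is the graph of a continuous function, which agrees a.e.\ with $\varphi$.
\end{proof}

\subsection{Proofs of Theorems \ref{large}, \ref{cont} and \ref{many}}

\begin{proof}[Proof of Theorem \ref{large}]
The solution found in Sect.~\ref{sslarge} is also a bounded weak solution of the truncated system. The function \eqref{eta} formed with $N_R$ is Lipschitz in $a$ with constant $\ell_R\le\mu/4$, while $|Ba|\ge\mu|a|$. So Lemma \ref{crit} applies to the truncated system, and the solution is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Let $\eta=\eta[w,\varphi]$. By (H3) and \eqref{eta}, each $\eta_i(s,\cdot)$ is nondecreasing, and it is strictly increasing if $f$ and $g$ are. Moreover $Ba\cdot a\ge(b-|\eps|)|a|^2$. In both cases of the theorem,
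$$\big(B(a-a')+\eta(s,a)-\eta(s,a')\big)\cdot(a-a')>0\qquad\text{for }a\ne a',$$
and Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
The first assertion was proved in Sect.~\ref{ssmain}, where only (H1) and (D) were used for $\eps\in\mathcal A$. Each of the two additional hypotheses implies \eqref{star}, the second because it gives $\ker A=\{0\}$. After replacing $I$ by a short subarc, Proposition \ref{fix} provides $U_S$ for every $S\subset I$ of positive measure. It also gives \eqref{gap}, the $L^\infty$ bound and the convergence to $0$ in $L^2$.

Suppose that $U_S$ agrees a.e.\ with a continuous function. Then its profile $QU_S$ has a continuous representative $\varphi$. Both $S$ and $\T\setminus S$ have positive measure, so $c<|\varphi|<2c$ on a nonempty open set. This contradicts \eqref{gap}.

Finally, divide $I$ into $2^n$ equal arcs, and let $S_n$ be the union of the odd-numbered ones. For $n\ne n'$, the symmetric difference of $S_n$ and $S_{n'}$ has measure $|I|/2$. By \eqref{gap},
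$$\|QU_{S_n}-QU_{S_{n'}}\|_2^2\ge c^2|I|/2.$$
Since $Q$ is bounded on $L^2$, the sequence $(U_{S_n})$ has no convergent subsequence in $L^2$.
\end{proof}

\end{document}
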